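\documentclass[twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{A Short Proof of Global Existence for the 3D Stochastic Primitive
Equations with Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]

\newcommand{\pd}[1]{\partial_{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vt}{\tilde{v}}
\newcommand{\vb}{\bar{v}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\maketitle

\begin{abstract}
The primitive equations describe the large scale motion of the ocean and the
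atmosphere. Debussche, Glatt-Holtz, Temam and Ziane proved that in a three
dimensional cylinder, under a nonlinear multiplicative white noise, they have a
unique global strong pathwise solution.

We give a short proof of this theorem, local existence included. Between the
energy estimate and the $H^1$ estimate we use a single functional, which
depends only on the vertical variation of the velocity. The argument requires no
pressure estimate, no separate estimate for the vertically averaged flow, no
intermediate estimate for the temperature or salinity, and no compactness
method.
\end{abstract}

\section{Introduction}

On horizontal scales much larger than its depth the ocean is close to
hydrostatic balance, and its motion is modeled by the primitive equations (PEs).
Random forces are added to represent unresolved scales and poorly known sources.
Since these effects depend on the state of the flow, it is natural to let the
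noise be multiplicative. For such a noise, Debussche, Glatt-Holtz, Temam and
Ziane \cite{DGTZ} showed that strong solutions in dimension three are unique and
exist for all time. Our purpose is to prove their theorem by a much shorter
argument.

\subsubsection*{Earlier Mathematical Work}

The analysis of the deterministic PEs goes back to Lions, Temam and Wang
\cite{LTW}. Global strong solutions were obtained by Cao and Titi \cite{CT},
Kobelkov \cite{Ko}, and Kukavica and Ziane \cite{KZ}. Cao and Titi split the
horizontal velocity $v$ into its vertical mean $\vb$ and the fluctuation
$\vt=v-\vb$, whose equation contains no pressure. They bound $\vt$ and the
temperature in $L^6$, then $\vb$ in $H^1$, then $\pd{z}v$ in $L^2$, and finally
the whole solution in $H^1$. Hieber and Kashiwabara \cite{HK}, who treat a
no-slip bottom, replace $L^6$ by $L^4$ and add up the estimates for $\vt$,
$\pd{z}v$ and $\nabla\vb$, the last of which also controls the pressure. In a
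horizontally periodic box, Kashiwabara \cite{Ka} pairs the $L^4$ norm of $v$
itself with the $L^2$ norm of $\pd{z}v$, and bounds the pressure by the
Calder\'on--Zygmund inequality.

For the stochastic PEs, additive noise was treated in \cite{GH}. The proof in
\cite{DGTZ} starts from the local theory of \cite{DGT}, which passes through
Galerkin approximations, tightness and martingale solutions. It then subtracts
an Ornstein--Uhlenbeck process and bounds $v$ in $L^4$ by means of mixed norm
estimates for the Stokes pressure. Three more intermediate estimates follow, one
for $\pd{z}v$ and two for the temperature and salinity. Later proofs allow more
general noise. Brze\'zniak and Slav\'ik \cite{BS} combine compactness with the
estimates of \cite{CT}, linked by iterated stopping times, and Shen, Li and Sun
\cite{SLS} take a similar route for jump noise. Agresti, Hieber, Hussein and
Saal \cite{AHHS} treat transport noise in the horizontally periodic case, using
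the critical space theory of \cite{AV} and the estimates of \cite{HK}.

\subsubsection*{The Equations and the Method}

Let $\M=\M_0\times(-h,0)$, where $\M_0\subset\mathbb{R}^2$ is a smooth bounded
domain. The operators $\nabla$ and $\Delta$ act in $x\in\M_0$, and
$\nabla_3=(\nabla,\pd{z})$. The unknown $U=(v,T,S)$ consists of the horizontal
velocity, the temperature and the salinity. Put
\[
  w(v)=\int_z^0\nabla\cdot v\,dz',\qquad
  b(v,\psi)=(v\cdot\nabla)\psi+w(v)\,\pd{z}\psi .
\]
After integration of the hydrostatic relation, the system of \cite{DGTZ} reads
\begin{subequations}\label{eq:PE}
\begin{gather}
\begin{split}
  \pd{t}v+b(v,v)-\mu_v\Delta v&-\nu_v\pd{zz}v+\rho_0^{-1}\nabla p_s+fv^\perp\\
  &-g\int_z^0(\beta_T\nabla T+\beta_S\nabla S)\,dz'=F_v+\sigma_v(U)\dot W_1,
\end{split}\\
  \pd{t}T+b(v,T)-\mu_T\Delta T-\nu_T\pd{zz}T=F_T+\sigma_T(U)\dot W_2,\\
  \pd{t}S+b(v,S)-\mu_S\Delta S-\nu_S\pd{zz}S=F_S+\sigma_S(U)\dot W_3,\\
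  \pd{z}p_s=0,\qquad \int_{-h}^0\nabla\cdot v\,dz=0 .
\end{gather}
\end{subequations}
The coefficients $\mu$, $\nu$ are positive constants, $f$ is the bounded
Coriolis parameter and $v^\perp=(-v_2,v_1)$. With
$\Gamma_l=\partial\M_0\times(-h,0)$ and $\mathbf n$ the outer normal to $\M_0$,
the boundary conditions are
\begin{equation}\label{eq:BC}
  \pd{z}U=0\ \text{ at }z=-h,\,0;\qquad
  v=0,\quad \pd{\mathbf n}T=\pd{\mathbf n}S=0\ \text{ on }\Gamma_l .
\end{equation}

Our proof is built on the \emph{column energy}
\begin{equation}\label{eq:Phi}
  \Phi(v)=\int_\M\Big(\frac12|\pd{z}v|^2+\frac K4|\vt|^4\Big),
\end{equation}
where $K$ is a large constant. Three observations make it short.
\begin{itemize}
\item[1.] The gradient of $\Phi$ has zero vertical mean, so it is orthogonal to
the pressure gradient. Moreover, the estimate for $\Phi$ closes by itself: its
growth rate is integrable by the basic energy estimate.
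\item[2.] The bound on $\Phi$ makes the $H^1$ estimate for $v$ linear, and the
latter makes the $H^1$ estimate for $U$ linear. One lemma gives both, and gives
uniqueness as well.
\item[3.] Only almost sure bounds are needed, and a nonnegative local martingale
is almost surely bounded. Hence the stochastic integrals in the a priori
estimates are never estimated.
\end{itemize}

The ingredients have antecedents. The pressure-free estimate for $\vt$ is the
idea of \cite{CT}, and the use of its $L^4$ dissipation to control $\pd{z}v$ is
taken from \cite{HK}. The $H^1$ norms of the temperature and salinity are
estimated after that of the velocity, as in \cite{HHK}. The third observation is
the continuous time form of an argument of Robbins and Siegmund \cite{RS}; see
also \cite{Sc,Sm}. Local solutions are built by cutting off a running space-time
norm and applying the contraction principle, as in \cite{BD,AV}. Our
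contribution is the reduction of the whole proof to these few steps.

Section~\ref{sec:setting} fixes the setting and states the theorem. In
Section~\ref{sec:local} we construct the solution and reduce the theorem to a
bound on $\pd{z}v$, which is proved in Section~\ref{sec:column}. The Appendix
proves the It\^o formula and the Gronwall lemma that we use. Besides textbook
analysis and stochastic calculus, we quote only two classical linear facts,
\eqref{eq:H2} and \eqref{eq:linest} below.

\section{Mathematical Setting and Notation}
\label{sec:setting}

We write $|\cdot|$ for pointwise Euclidean norms, $|\cdot|_p$ for the norm of
$L^p(\M)$, and $(\cdot,\cdot)$ for the inner product of $L^2(\M)$. The norm
$|\cdot|_{L^p_z}$ is taken over $(-h,0)$ at fixed $x$. For a function $\psi$ on
$\M$ let
\[
  \bar\psi=\frac1h\int_{-h}^0\psi\,dz,\qquad \tilde\psi=\psi-\bar\psi,\qquad
  [\psi]=\Big(\int_{\M_0}|\psi|_{L^2_z}^4\,dx\Big)^{1/4}.
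\]
The map $\psi\mapsto\tilde\psi$ is an orthogonal projection in $L^2$ and is
bounded in every $L^p$. Constants $c$ depend only on $\M$, the coefficients of
\eqref{eq:PE} and the constant in \eqref{eq:sigma} below.

\subsection{The Abstract Equation}

As in \cite{DGTZ}, set
\begin{align*}
  H&=\Big\{U\in L^2(\M)^4:\ \nabla\cdot\vb=0,\ \ \vb\cdot\mathbf n=0
     \text{ on }\partial\M_0,\ \ \int_\M T=\int_\M S=0\Big\},\\
  V&=\{U\in H\cap H^1(\M)^4:\ v=0\text{ on }\Gamma_l\},\qquad
  \|U\|^2=\sum_{\psi=v,T,S}
     \big(\mu_\psi|\nabla\psi|_2^2+\nu_\psi|\pd{z}\psi|_2^2\big).
\end{align*}
The norm $\|\cdot\|$ is equivalent on $V$ to the $H^1$ norm. Let $P_H$ be the
orthogonal projection onto $H$, and let $A$ be the positive self-adjoint
operator in $H$ associated with the quadratic form $\|\cdot\|^2$. It has compact
inverse, and $D(A^{1/2})=V$. By linear elliptic regularity \cite{Zi,PTZ}, $D(A)$
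consists of the elements of $V\cap H^2(\M)^4$ that satisfy \eqref{eq:BC}, and
\begin{equation}\label{eq:H2}
  AU=P_H\big(-\mu_\psi\Delta\psi-\nu_\psi\pd{zz}\psi\big)_{\psi=v,T,S},
  \qquad |U|_{H^2}\le c|AU|_2 .
\end{equation}
Both $A$ and $P_H$ act separately on $v$, $T$ and $S$, and we identify $v$ with
$(v,0,0)$.

For $U=(v,T,S)$ and $U'$ in $D(A)$ let $B(U,U')=P_H\,b(v,U')$ and $B(U)=B(U,U)$.
The Coriolis and buoyancy terms form the linear operator
\[
  LU=P_H\Big(fv^\perp-g\int_z^0(\beta_T\nabla T+\beta_S\nabla S)\,dz',\,0,\,0\Big),
  \qquad |LU|_2\le c\|U\| .
\]
With $F=P_H(F_v,F_T,F_S)$ and $\sigma=P_H(\sigma_v,\sigma_T,\sigma_S)$, the
problem becomes
\begin{equation}\label{eq:abs}
  dU+(AU+B(U)+LU)\,dt=F\,dt+\sigma(U)\,dW,\qquad U(0)=U_0 .
\end{equation}
We measure the nonlinear term with the norm
\[
  N(U)=[U]+[\nabla_3U].
\]

\begin{Lem}
For $\psi\in H^1(\M)$ and $U=(v,T,S)$, $U'$ in $D(A)$,
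\begin{gather}
  [\psi]^2\le c|\psi|_2|\psi|_{H^1},\qquad
  \|U\|\le cN(U),\qquad N(U)^2\le c\|U\|\,|AU|_2,\label{eq:lady}\\
  |B(U,U')|_2\le cN(v)N(U'),\qquad
  |b(v,v)|_2\le c\big([v]+[\pd{z}v]\big)N(v).\label{eq:B}
\end{gather}
Moreover,
\begin{equation}\label{eq:cancel}
  \int_\M b(v,\psi)=0\qquad\text{for all }\psi\in W^{1,3/2}(\M).
\end{equation}
\end{Lem}

\begin{proof}
By the inequalities of Minkowski and of Ladyzhenskaya in dimension two,
\[
  [\psi]^2\le\int_{-h}^0|\psi|_{L^4(\M_0)}^2\,dz
  \le c\int_{-h}^0|\psi|_{L^2(\M_0)}|\psi|_{H^1(\M_0)}\,dz
  \le c|\psi|_2|\psi|_{H^1}.
\]
Together with $|\psi|_2\le c[\psi]$ and \eqref{eq:H2}, this gives
\eqref{eq:lady}. On each vertical segment we have
$\sup_z|v|\le c(|v|_{L^2_z}+|\pd{z}v|_{L^2_z})$ and
$\sup_z|w(v)|\le c|\nabla v|_{L^2_z}$. H\"older's inequality in $x$ then yields
\[
  |b(v,U')|_2\le c\big([v]+[\pd{z}v]\big)[\nabla U']+c[\nabla v][\pd{z}U'],
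\]
which contains both bounds in \eqref{eq:B}. Finally, the field
$(v,w(v))\in H^1\subset L^6$ is divergence free and tangent to $\partial\M$.
This gives \eqref{eq:cancel} for smooth $\psi$, and hence by density in general.
\end{proof}

\subsection{Solutions and the Main Result}

Fix a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\Prb,W)$ satisfying
the usual conditions, where $W=\sum_ke_kW_k$ is a cylindrical Brownian motion
over a separable Hilbert space $\mathfrak U$. For a Hilbert--Schmidt operator
$G\in L_2(\mathfrak U,V)$ put $G_k=Ge_k$, $\|G\|^2=\sum_k\|G_k\|^2$ and
$|G|_2^2=\sum_k|G_k|_2^2$. We assume that $F$ is progressively measurable with
\begin{equation}\label{eq:F}
  \E\int_0^t|F|_2^2\,ds<\infty\qquad\text{for all }t>0,
\end{equation}
and that $\sigma:[0,\infty)\times V\to L_2(\mathfrak U,V)$ is continuous and
satisfies, uniformly in time,
\begin{equation}\label{eq:sigma}
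  \|\sigma(U)-\sigma(U')\|\le c\|U-U'\|,\quad
  \|\sigma(U)\|\le c(1+\|U\|),\quad |\sigma(U)|_2\le c(1+|U|_2).
\end{equation}

\begin{Def}
A \emph{local strong pathwise solution} is a pair $(U,\tau)$, where $\tau>0$ is
a stopping time and $U(\cdot\wedge\tau)$ is adapted, such that
\[
  U(\cdot\wedge\tau)\in L^2(\Omega;C([0,\infty);V)),\qquad
  \one_{[0,\tau]}U\in L^2(\Omega;L^2_{loc}([0,\infty);D(A))),
\]
and such that \eqref{eq:abs}, integrated over $[0,t\wedge\tau]$, holds in $H$
for all $t\ge0$. We call $U$ a \emph{global} solution if $(U,\tau_k)$ is a local
solution for each member of a sequence of stopping times $\tau_k\uparrow\infty$
a.s.
\end{Def}

\begin{Thm}\label{thm:main}
Let $U_0\in L^2(\Omega;V)$ be $\mathcal F_0$-measurable, and assume
\eqref{eq:F} and \eqref{eq:sigma}. Then \eqref{eq:abs} has a global strong
pathwise solution. It is unique: any two local solutions $(U^1,\tau)$ and
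$(U^2,\tau)$ agree on $[0,\tau]$, almost surely on the event
$\{U^1(0)=U^2(0)\}$.
\end{Thm}

This contains \cite[Theorem 2.1]{DGTZ}. That theorem assumes in addition that
$F$ is square integrable with values in $L^4(\M)$, that $\sigma$ is Lipschitz on
$H$, and that $\sigma$ maps $V$ into $L_2(\mathfrak U,D(A))$ with linear growth.
The proof is given at the end of Section~\ref{sec:local}.

\section{Local Existence and a Continuation Criterion}
\label{sec:local}

We begin with the linear equation
\begin{equation}\label{eq:lin}
  dY+AY\,dt=J\,dt+G\,dW,
\end{equation}
where $J$ and $G$ are progressively measurable with values in $H$ and
$L_2(\mathfrak U,V)$. Let $\zeta$ be a bounded stopping time. A \emph{solution
on $[0,\zeta]$} is an adapted process with continuous paths in $V$ that
satisfies the integrated equation there, with
$\int_0^\zeta(|AY|_2^2+|J|_2^2+\|G\|^2)\,ds<\infty$ a.s. By \eqref{eq:lady} and
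\eqref{eq:B}, a local solution $(U,\tau)$ of \eqref{eq:abs} is such a solution
on each $[0,\tau\wedge t]$, with $J=F-LU-B(U)$ and $G=\sigma(U)$.

Given an $\mathcal F_0$-measurable $Y(0)$, equation \eqref{eq:lin} has a unique
solution on $[0,t]$ with
\begin{equation}\label{eq:linest}
  m_Y(t):=\E\Big(\sup_{[0,t]}\|Y\|^2+\int_0^t|AY|_2^2\,ds\Big)
  \le c\,\E\Big(\|Y(0)\|^2+\int_0^t(|J|_2^2+\|G\|^2)\,ds\Big)
\end{equation}
whenever the right side is finite, and $c$ does not depend on $t$. This is the
standard variational theory \cite[Theorems 4.2.4 and 4.2.5]{PR} for the triple
$D(A)\subset V\subset H$. The bound follows from It\^o's formula for $\|Y\|^2$
and the Burkholder--Davis--Gundy inequality.

A \emph{random interval} will mean a set $I=\bigcup_n[0,\zeta_n]$, where
$\zeta_1\le\zeta_2\le\cdots$ are stopping times bounded by a common constant. An
equation holds on $I$ if it holds on each $[0,\zeta_n]$. This carries no
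uniformity in $n$; the next lemma provides it.

\begin{Lem}\label{lem:H1}
Let $Y$ solve \eqref{eq:lin} on a random interval $I$. Suppose that
\[
  |J|_2^2+\|G\|^2\le a\,N(Y)^2+Z,\qquad \int_I(a^2+Z)\,ds<\infty\quad\text{a.s.},
\]
where $a,Z\ge0$ are progressively measurable. Then $\int_IN(Y)^4\,ds<\infty$
a.s. If $Z=0$, then $Y$ vanishes on $I$, almost surely on $\{Y(0)=0\}$.
\end{Lem}

\begin{proof}
By Proposition~\ref{prop:ito} and \eqref{eq:lady}, the drift of $\|Y\|^2$ is
\begin{align*}
  2(AY,J-AY)+\|G\|^2&\le-|AY|_2^2+ca\|Y\|\,|AY|_2+Z\\
  &\le-\tfrac12|AY|_2^2+ca^2\|Y\|^2+Z .
\end{align*}
Proposition~\ref{prop:gron} gives the last assertion, and also
$\sup_I\|Y\|^2+\int_I|AY|_2^2\,ds<\infty$ a.s. It remains to use
$N(Y)^4\le c\|Y\|^2|AY|_2^2$.
\end{proof}

\begin{Thm}\label{thm:local}
Under the hypotheses of Theorem~\ref{thm:main}, its uniqueness assertion holds.
There are also a constant $\varepsilon>0$, stopping times
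$0<\tau_1\le\tau_2\le\cdots$ and a process $U$ such that $(U,\tau_k\wedge t)$ is
a local solution of \eqref{eq:abs} for all $k\ge1$ and $t>0$, and
\begin{equation}\label{eq:count}
  \int_0^{\tau_k}N(U)^4\,ds\le k\varepsilon^4,\qquad
  \text{with equality on }\{\tau_k<\infty\}.
\end{equation}
\end{Thm}

\begin{proof}
\emph{Uniqueness.} For $Y=U^1-U^2$ we have $B(U^1)-B(U^2)=B(Y,U^1)+B(U^2,Y)$. By
\eqref{eq:lady}, \eqref{eq:B} and \eqref{eq:sigma}, Lemma~\ref{lem:H1} applies
on each $[0,\tau\wedge t]$ with $a=c(1+N(U^1)^2+N(U^2)^2)$ and $Z=0$.

\smallskip
\emph{The cutoff.} For a path $Y$ and $\varepsilon>0$ put
\[
  \ell_Y(s)=\Big(\int_0^sN(Y)^4\Big)^{1/4},\qquad
  \theta_Y=\min\{1,(2-\ell_Y/\varepsilon)^+\},\qquad \Theta Y=\theta_YY .
\]
Then, for every $s$,
\begin{equation}\label{eq:cut}
  \ell_{\Theta Y}(s)\le2\varepsilon,\qquad
  \ell_{\Theta Y-\Theta Y'}(s)\le3\ell_{Y-Y'}(s).
\end{equation}
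Indeed, let $s_Y$ be the last time in $[0,s]$ at which $\ell_Y\le2\varepsilon$.
Since $\theta_Y=0$ on $(s_Y,s]$, the first bound holds. For the second we may
assume $s_{Y'}\le s_Y$, and we write
\[
  \Theta Y-\Theta Y'=(\theta_Y-\theta_{Y'})Y+\theta_{Y'}(Y-Y').
\]
The factor $|\theta_Y-\theta_{Y'}|$ vanishes on $(s_Y,s]$ and is at most
$\ell_{Y-Y'}(s)/\varepsilon$ on $[0,s_Y]$. So the two terms contribute at most
$2\ell_{Y-Y'}(s)$ and $\ell_{Y-Y'}(s)$. From \eqref{eq:B} and \eqref{eq:cut} we
obtain
\begin{equation}\label{eq:cutB}
  \int_0^s|B(\Theta Y)|_2^2\le c\varepsilon^4,\qquad
  \int_0^s|B(\Theta Y)-B(\Theta Y')|_2^2\le c\varepsilon^2\ell_{Y-Y'}(s)^2 .
\end{equation}

\emph{The contraction.} Given a stopping time $\tau$ and a force $F'$ satisfying
\eqref{eq:F}, consider
\begin{equation}\label{eq:trunc}
  dY+AY\,dt=\big(F'-LY-B(\Theta(\one_{(\tau,\infty)}Y))\big)\,dt+\sigma(Y)\,dW,
  \qquad Y(0)=U_0 .
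\end{equation}
Fix $t$ and work in the Banach space of adapted processes $Y$ on $[0,t]$ with
continuous paths in $V$ and $m_Y(t)<\infty$. Let $\mathcal TY$ be the solution
of \eqref{eq:lin} with the right side and initial value of \eqref{eq:trunc}. By
\eqref{eq:lady}, $\E\,\ell_Y(s)^2\le c\,m_Y(s)$. Hence \eqref{eq:linest} and
\eqref{eq:cutB} show that $\mathcal T$ maps the space into itself and that
\[
  m_{\mathcal TY-\mathcal TY'}(s)
  \le c_1\varepsilon^2m_{Y-Y'}(s)+c_1\int_0^sm_{Y-Y'}(s')\,ds',\qquad s\le t,
\]
with $c_1$ independent of $\varepsilon,t,\tau,F'$ and $U_0$. Fix $\varepsilon$
by $c_1\varepsilon^2=1/4$. Then $\mathcal T$ is a contraction, with constant
$2^{-1/2}$, for the equivalent norm $(\sup_{s\le t}e^{-4c_1s}m_Y(s))^{1/2}$. Its
unique fixed points for different $t$ are consistent, so they define a solution
of \eqref{eq:trunc} on $[0,\infty)$.

\smallskip
\emph{Induction.} Start with $\tau_0=0$ and $U^0\equiv U_0$. Suppose that $U^k$
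solves \eqref{eq:abs} up to time $\tau_k$ and satisfies \eqref{eq:count}. Then
$F'=F-\one_{(0,\tau_k]}B(U^k)$ satisfies \eqref{eq:F}. Let $U^{k+1}$ solve
\eqref{eq:trunc} with this force and $\tau=\tau_k$. Up to time $\tau_k$, the
difference $Y=U^{k+1}-U^k$ solves \eqref{eq:lin} with $J=-LY$ and
$G=\sigma(U^{k+1})-\sigma(U^k)$. It therefore vanishes there, by
Lemma~\ref{lem:H1} with $a=c$ and $Z=0$. Define
\[
  \tau_{k+1}=\inf\{s:\ \ell_{U^{k+1}}(s)^4\ge(k+1)\varepsilon^4\},
  \qquad\inf\emptyset=\infty .
\]
This stopping time is positive and at least $\tau_k$. For
$\tau_k<s\le\tau_{k+1}$ we have $\int_{\tau_k}^sN(U^{k+1})^4\le\varepsilon^4$,
so the cutoff factor in \eqref{eq:trunc} equals $1$. Thus $U^{k+1}$ solves
\eqref{eq:abs} up to time $\tau_{k+1}$ and satisfies \eqref{eq:count} with $k+1$
in place of $k$. Finally set $U=U^k$ on $[0,\tau_k]$. The required moments are
finite because $m_{U^k}(t)<\infty$ for $k\ge1$.
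\end{proof}

From now on $U=(v,T,S)$ is this solution. We put $\xi=\lim_k\tau_k$ and, for
$t>0$,
\[
  I_t=\bigcup_k[0,\tau_k\wedge t],\qquad R_0=1+\|U\|^2+|F|_2^2 .
\]
By \eqref{eq:cancel} with $\psi=|U|^2$ we have $(B(U),U)=0$. So, by
Proposition~\ref{prop:ito}, the drift of $|U|_2^2$ is
\[
  -2\|U\|^2+2(F-LU,U)+|\sigma(U)|_2^2\le-\|U\|^2+c|U|_2^2+c(1+|F|_2^2).
\]
Proposition~\ref{prop:gron} gives the energy estimate
\begin{equation}\label{eq:energy}
  \sup_{I_t}|U|_2^2+\int_{I_t}R_0\,ds<\infty\qquad\text{a.s.}
\end{equation}
In what follows the force, the noise, and the effect of $T$ and $S$ on $v$ enter
only through the bound
\begin{equation}\label{eq:data}
  |F-LU|_2^2+\|\sigma(U)\|^2\le cR_0 .
\end{equation}

\begin{Thm}\label{thm:crit}
Let $t>0$. If $\int_{I_t}[\pd{z}v]^4\,ds<\infty$ a.s., then $\xi>t$ a.s.
\end{Thm}

\begin{proof}
By \eqref{eq:lady} and \eqref{eq:energy}, $[v]^4\le c|v|_2^2\|v\|^2$ is a.s.\
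integrable on $I_t$. The velocity component of \eqref{eq:abs} has the form
\eqref{eq:lin} with $Y=v$. By \eqref{eq:data} and the second bound in
\eqref{eq:B}, Lemma~\ref{lem:H1} applies to it with $a=c([v]+[\pd{z}v])^2$ and
$Z=cR_0$. Hence $\int_{I_t}N(v)^4\,ds<\infty$ a.s.

By the first bound in \eqref{eq:B}, the same lemma now applies to $Y=U$ with
$a=cN(v)^2$ and $Z=cR_0$. Hence $\int_{I_t}N(U)^4\,ds<\infty$ a.s. On the event
$\{\xi\le t\}$ this integral is at least $k\varepsilon^4$ for every $k$, by
\eqref{eq:count}. That event is therefore null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness is part of Theorem~\ref{thm:local}. Proposition~\ref{prop:column}
below verifies the hypothesis of Theorem~\ref{thm:crit} for every $t$, so
$\xi=\infty$ a.s. Thus $\tau_k\wedge k\uparrow\infty$ a.s., and each
$(U,\tau_k\wedge k)$ is a local solution.
\end{proof}

\section{Estimates for the Column Energy}
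\label{sec:column}

It remains to prove the following bound.

\begin{Prop}\label{prop:column}
For every $t>0$ we have $\int_{I_t}[\pd{z}v]^4\,ds<\infty$ almost surely.
\end{Prop}

We first prove two deterministic inequalities, one for each term of
\eqref{eq:Phi}. Fix a velocity field $v\in D(A)$ and any $J\in L^2(\M)^2$. Let
$\kappa=\min\{\mu_v,\nu_v\}$ and
\[
  \Lambda=J+\mu_v\Delta v+\nu_v\pd{zz}v-b(v,v),\qquad R=1+\|v\|^2+|J|_2^2 .
\]
We also write
\[
  q=|\vt|^2,\qquad \varphi=q\,\vt,\qquad u=\pd{z}v=\pd{z}\vt,\qquad
  \delta_1=\big|\,|\vt|\,|\nabla_3\vt|\,\big|_2,\qquad \delta_2=|\nabla_3u|_2 .
\]
Since $H^2(\M)$ is an algebra, $\vt$, $q$ and $\varphi$ belong to $H^2$, and
they vanish on $\Gamma_l$. Also $u\in H^1_0(\M)^2$: it vanishes on the top and
bottom by \eqref{eq:BC}, and on $\Gamma_l$ because $v=0$ there and $\pd{z}$ is
tangential. Poincar\'e's inequality and \eqref{eq:lady} therefore give
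\begin{equation}\label{eq:qu}
  |q|_{H^1}\le c\delta_1,\qquad [q]^2\le c|q|_2\,\delta_1,\qquad
  [u]^2\le c|u|_2\,\delta_2 .
\end{equation}

\subsection{The Fluctuation in $L^4(\M)$}

\begin{Lem}\label{lem:L4}
We have
$(\Lambda,\tilde\varphi)\le-\frac\kappa2\delta_1^2+cR\,(1+|\vt|_4^4)$.
\end{Lem}

\begin{proof}
Since $(\Lambda,\tilde\varphi)=(\tilde\Lambda,\varphi)$, we compute
$\tilde\Lambda$. Write $b(v,v)=b(v,\vt)+(v\cdot\nabla)\vb$. The function $w(v)$
vanishes at $z=-h,0$ and $\pd{z}w(v)=-\nabla\cdot v$, so an integration by parts
in $z$ gives
\[
  \overline{b(v,\vt)}=\overline{(v\cdot\nabla)\vt+(\nabla\cdot v)\vt}
  =\overline{(\vt\cdot\nabla)\vt+(\nabla\cdot\vt)\vt}.
\]
The terms containing $\vb$ have dropped out because $\vt$ has zero vertical
mean. By \eqref{eq:BC}, $\pd{zz}v$ has zero vertical mean too. Hence
\[
  \tilde\Lambda=\tilde J+\mu_v\Delta\vt+\nu_v\pd{zz}\vt-b(v,\vt)-r,\qquad
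  r=(\vt\cdot\nabla)\vb-\overline{(\vt\cdot\nabla)\vt+(\nabla\cdot\vt)\vt}.
\]

We pair each term with $\varphi$. By \eqref{eq:cancel} with $\psi=q^2$, we have
$(b(v,\vt),\varphi)=0$. For each first order derivative $\partial$,
$\partial\vt\cdot\partial\varphi=q|\partial\vt|^2+2(\vt\cdot\partial\vt)^2$.
Integrating by parts, with no boundary terms, we find
\[
  (\mu_v\Delta\vt+\nu_v\pd{zz}\vt,\varphi)\le-\kappa\delta_1^2 .
\]
On each vertical segment, $|r|_{L^4_z}\le c|\nabla v|_{L^2_z}|\vt|_{L^4_z}$ and
$|\varphi|_{L^{4/3}_z}=|\vt|_{L^4_z}^3$. Since
$|\vt|_{L^4_z}^4=|q|_{L^2_z}^2$, it follows from \eqref{eq:qu} that
\[
  |(r,\varphi)|\le c\int_{\M_0}|\nabla v|_{L^2_z}|q|_{L^2_z}^2\,dx
  \le c\|v\|\,[q]^2\le c\|v\|\,|q|_2\,\delta_1 .
\]
Finally $|q|_3^2\le|q|_2|q|_6\le c|q|_2\,\delta_1$, so
\[
  |(\tilde J,\varphi)|\le|J|_2|q|_3^{3/2}\le c|J|_2|q|_2^{3/4}\delta_1^{3/4}.
\]
By Young's inequality the last two bounds add up to at most
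\[
  \tfrac\kappa2\delta_1^2+c\|v\|^2|q|_2^2+c|J|_2^{8/5}|q|_2^{6/5}
  \le\tfrac\kappa2\delta_1^2+cR\,(1+|q|_2^2),
\]
and $|q|_2^2=|\vt|_4^4$.
\end{proof}

\subsection{The Vertical Derivative}

\begin{Lem}\label{lem:dz}
There is a constant $c_*>0$ such that
$(\Lambda,-\pd{z}u)\le-\frac\kappa2\delta_2^2+c_*\delta_1^2+cR\,(1+|u|_2^2)$.
\end{Lem}

\begin{proof}
For $\psi\in C_c^\infty(\M)^2$, integration by parts gives
\begin{gather*}
  (\Delta v,\pd{z}\psi)=(\nabla u,\nabla\psi),\\
  (b(v,v),-\pd{z}\psi)=\big(b(v,u)+(u\cdot\nabla)v-(\nabla\cdot v)u,\ \psi\big).
\end{gather*}
The function paired with $\psi$ in the last expression lies in $L^{3/2}$. Both
identities therefore extend by density to $\psi=u\in H^1_0$. The first yields
\[
  (\mu_v\Delta v+\nu_v\pd{zz}v,-\pd{z}u)\le-\kappa\delta_2^2 .
\]
In the second, $(b(v,u),u)=0$ by \eqref{eq:cancel} with $\psi=|u|^2$. What
remains is a finite sum of terms $\pm\int_\M\pd{i}v_j\,u_ku_l$, with $\pd{i}$ a
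horizontal derivative. Split $v=\vb+\vt$ and integrate by parts in the term
containing $\vt$. Since $|u|\le|\nabla_3\vt|$, we obtain from \eqref{eq:qu}
\begin{align*}
  \Big|\int_\M\pd{i}v_j\,u_ku_l\Big|
  &\le\int_{\M_0}|\nabla\vb|\,|u|_{L^2_z}^2\,dx+2\int_\M|\vt|\,|u|\,|\nabla u|\\
  &\le c\|v\|\,[u]^2+2\delta_1\delta_2
  \le c\big(\|v\|\,|u|_2+\delta_1\big)\delta_2 .
\end{align*}
As $|(J,\pd{z}u)|\le|J|_2\,\delta_2$, we conclude that
\[
  (\Lambda,-\pd{z}u)\le-\kappa\delta_2^2
  +c\big(|J|_2+\|v\|\,|u|_2+\delta_1\big)\delta_2,
\]
and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:column}]
Take $K=2c_*/\kappa$ in \eqref{eq:Phi}. The functional $\Phi$ is a continuous
polynomial on $V$. For $v\in D(A)$ and a velocity field $\psi\in V$,
\[
  \Phi'(v)\psi=(u,\pd{z}\psi)+K(\varphi,\tilde\psi)=(\grad\Phi(v),\psi),
  \qquad \grad\Phi(v)=-\pd{z}u+K\tilde\varphi .
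\]
This gradient has zero vertical mean, so it belongs to $H$. Since
$H^1\subset L^6$, it is continuous from $D(A)$ to $H$ and its norm is at most
$c(|Av|_2+\|v\|^3)$. Thus Proposition~\ref{prop:ito} applies to $\Phi$. Moreover,
\begin{equation}\label{eq:hess}
  \Phi''(v)(\psi,\psi)\le|\pd{z}\psi|_2^2+3K|\vt|_4^2|\tilde\psi|_4^2
  \le c\,(1+\Phi(v))\|\psi\|^2 .
\end{equation}

Now let $v$ be the velocity of the solution and let $J$ be the velocity
component of $F-LU$, so that $R\le cR_0$. Because $\grad\Phi(v)\in H$, the
projection $P_H$ in $A$ and $B$ can be dropped, and the first order term in
It\^o's formula is $(\Lambda,\grad\Phi(v))$. Add $K$ times Lemma~\ref{lem:L4} to
Lemma~\ref{lem:dz}. The terms in $\delta_1^2$ cancel, leaving
\[
  (\Lambda,\grad\Phi(v))\le-\tfrac\kappa2\delta_2^2+cR_0(1+\Phi(v)).
\]
By \eqref{eq:hess} and \eqref{eq:data}, the second order term is also at most
$cR_0(1+\Phi(v))$. Since $R_0$ is a.s.\ integrable on $I_t$ by
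\eqref{eq:energy}, Proposition~\ref{prop:gron} gives
\[
  \sup_{I_t}\Phi(v)+\int_{I_t}\delta_2^2\,ds<\infty\qquad\text{a.s.}
\]
The proposition follows, because $[\pd{z}v]^4\le c\,\Phi(v)\,\delta_2^2$ by
\eqref{eq:qu}.
\end{proof}

\section{Appendix: Two Tools from Stochastic Calculus}

\subsection{An It\^o Formula}

The following formula was applied to $|U|_2^2$, $\|U\|^2$ and $\Phi$. The first
two have gradients $2U$ and $2AU$.

\begin{Prop}\label{prop:ito}
Let $\Psi\in C^2(V;\mathbb R)$, with $\Psi'$ and $\Psi''$ bounded on bounded
sets. Suppose that there is a continuous map $\grad\Psi:D(A)\to H$ such that,
for $Y\in D(A)$ and $Y'\in V$,
\[
  \Psi'(Y)Y'=(\grad\Psi(Y),Y'),\qquad |\grad\Psi(Y)|_2\le c(|AY|_2+\|Y\|^3).
\]
If $Y$ solves \eqref{eq:lin} on $[0,\zeta]$, then on that interval
\[
  d\Psi(Y)=\Big((\grad\Psi(Y),J-AY)+\frac12\sum_k\Psi''(Y)(G_k,G_k)\Big)dt+dM,
\]
where $M=\sum_k\int_0^{\cdot}\Psi'(Y)G_k\,dW_k$ is a continuous local
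martingale.
\end{Prop}

\begin{proof}
Let $P_n$ be the projection onto the first $n$ eigenfunctions of $A$. In each of
$H$, $V$ and $D(A)$ it has norm one and tends strongly to the identity. The
finite dimensional It\^o formula gives the stated identity with $Y,J,G$ replaced
by $P_nY,P_nJ,P_nG$.

Fix a path; it is bounded in $V$. For almost every time the two drift terms
converge as $n\to\infty$. They are dominated by the integrable functions
$c(|AY|_2+\|Y\|^3)|J-AY|_2$ and $C\|G\|^2$, where $C$ depends on the path. So
their time integrals converge. In the same way,
\[
  \int_0^\zeta\sum_k|\Psi'(P_nY)P_nG_k-\Psi'(Y)G_k|^2\,ds\to0\qquad\text{a.s.},
\]
so the stochastic integrals converge in probability, uniformly in time. Since
$\Psi(P_nY)\to\Psi(Y)$ at every time, the formula follows.
\end{proof}

\subsection{An Almost Sure Gronwall Lemma}

\begin{Prop}\label{prop:gron}
Let $I=\bigcup_n[0,\zeta_n]$ be a random interval. Let $X\ge0$ be a continuous
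adapted process with $dX=\alpha\,dt+dM$ on $I$, where each
$M(\cdot\wedge\zeta_n)$ is a continuous local martingale. Suppose that
\[
  \alpha\le-\mathcal D+RX+Z,\qquad \int_I(R+Z)\,ds<\infty\quad\text{a.s.},
\]
where $\mathcal D,R,Z\ge0$ are progressively measurable. Then
\[
  \sup_IX+\int_I\mathcal D\,ds<\infty\qquad\text{a.s.}
\]
If $Z=0$, then $X$ vanishes on $I$, almost surely on $\{X(0)=0\}$.
\end{Prop}

\begin{proof}
It suffices to treat $Z=0$, since otherwise we may replace $X$ by $1+X$ and $R$
by $R+Z$. Let $\gamma(s)=\exp(-\int_0^sR)$. By the product rule, for $s\in I$,
\[
  0\le\gamma(s)X(s)+\int_0^s\gamma\,\mathcal D\,ds'
  \le X(0)+\int_0^s\gamma\,dM=:Q(s).
\]
For $j\ge0$, the process $\one_{\{X(0)\le j\}}Q(\cdot\wedge\zeta_n)$ is a
nonnegative local martingale with initial value at most $j$, hence a
supermartingale. Applying the maximal inequality and letting $n\to\infty$, we get
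\[
  \Prb\Big(X(0)\le j,\ \sup_IQ>\lambda\Big)\le\frac j\lambda,\qquad\lambda>0 .
\]
Letting $\lambda\to\infty$ and then $j\to\infty$ shows that $\sup_IQ<\infty$
a.s. Taking $j=0$ shows that $Q$ vanishes a.s.\ on $\{X(0)=0\}$. Both assertions
follow, because $\inf_I\gamma>0$ a.s.
\end{proof}

\end{document}
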